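# Stein surfaces by plumbing along Legendrian knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Gompf's theorem that the interior of any oriented 4-dimensional handlebody with all indices $\le 2$ is homeomorphic to a Stein surface, in any prescribed homotopy class of almost-complex structures. Eliashberg's handle attachment theorem and the calculus of Legendrian link diagrams are not used. They are replaced by one explicit formula, which joins two strictly pseudoconvex domains along Legendrian knots.

## 0. Introduction

The existence of Stein structures is largely a question of topology. A Stein manifold of complex dimension $n$ has a handle decomposition with all indices $\le n$ [AF]. Eliashberg [E] proved the converse for almost-complex manifolds when $n>2$. The converse fails smoothly for $n=2$, already for $S^2\times\mathbb R^2$ [LM], but Gompf [G1, Theorem 3.1] discovered that it holds up to homeomorphism.

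**Theorem 0.1** (Gompf). *Let $X$ be an oriented, open topological 4-manifold. Then $X$ is homeomorphic to a Stein surface precisely when it is the interior of a handlebody, finite or infinite, whose handles all have index $\le 2$. In that case, for each homotopy class of almost-complex structures on $X$, there are a Stein surface $V$ and an orientation-preserving homeomorphism $V\to X$ carrying the complex structure of $V$ to that class.*

The proof in [G1] and its later versions [G3], [FS], [G5] rest on Eliashberg's construction of thin pseudoconvex handles. This is the analytically hard step. The profile of the handle must satisfy nonlinear differential inequalities, and it is pieced together over several scales [E], [FK], [CE]. One must then introduce self-plumbings into these handles. In [G1] this is done either by reopening Eliashberg's proof or through a standard form for Legendrian links running over 1-handles.

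Our proof needs none of this. Near a Legendrian knot, a plurisubharmonic defining function can be written as $y^2-f$, where $y$ is the imaginary part of a complex coordinate along the knot. Given two such knots, we join the transverse coordinates by $ww'=\varepsilon^2$ and use the function
$$y^2-f-f'$$
on the resulting neck. This is strictly plurisubharmonic because it is restricted from such a function of three variables. At each end of the neck the unwanted term is $O(\varepsilon^2)$, so it can be cut off (Section 2). The pieces we join are all tubes over flat surfaces (Section 1), and they supply the 1-handles, 2-handles and kinky handles alike (Section 3).

Two major theorems are quoted, as they are in the earlier proofs: Grauert's characterization of Stein manifolds, and Freedman's theorem on Casson handles, which provides the nonsmooth homeomorphism. The other inputs are standard facts, stated where they are needed.

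The plan of replacing 2-handles by Casson handles, with zig-zags controlling the Chern class, is Gompf's. The symplectic counterpart of our gluing is Avdek's Liouville connect sum [Av], where a Weinstein handle already appears as a sum with a ball; see also [AEN]. The framing $2g-1$ of Proposition 1.2 occurs in [HP, Lemma 3.6], where it is obtained from Stein handle diagrams. The neck is the classical smoothing of a normal crossing, and discarding higher order terms as in Lemma 2.2 is a familiar device (cf. [FK], [CE]). The new ingredient is the direct holomorphic proof of Theorem 2.1, which I have not found in the literature. Since the gluing is abstract, it does not recover the results of [G3], [G5] on open subsets of a given complex surface.

## 1. Legendrian knots and tubes

We begin by fixing terminology and constructing the pieces to be glued.

**Definition 1.1.** A *block* is a closed domain $W=\{\rho\le0\}$ in a complex surface, where $\rho$ is smooth and strictly plurisubharmonic, $0$ is a regular value, and $\{\rho\le -t\}$ is compact for every $t>0$.

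A block need not be compact. The complex lines tangent to $\partial W$ form a positive contact structure $\xi$. An oriented knot $K\subset\partial W$ with tangent field $\tau$ is *Legendrian* if $d\rho(i\tau)=0$, and then $i\tau$ defines its *canonical framing*. Suppose that $\Omega$ is a nowhere zero holomorphic 2-form near $W$, and let $\nu$ point inward along $\partial W$. Then $\Omega(\cdot,\nu)$ trivializes $\xi$, and the *rotation number* $r(K)$ is the winding number of $\Omega(\tau,\nu)$ along $K$.

We need two elementary, local facts of contact geometry [Et]. Every knot can be made Legendrian by a $C^0$-small isotopy. A further such isotopy, *adding a zig-zag*, puts one left twist in the canonical framing and changes $r(K)$ by $+1$ or $-1$, as we choose.

Let $K\subset\partial W$ and $K'\subset\partial W'$ be oriented Legendrian knots. The *sum* of $W$ and $W'$ along these knots is the smooth, oriented 4-manifold obtained by identifying their solid torus neighborhoods in $\partial W$ and $\partial W'$. The identification reverses the orientation of the solid tori, and matches the oriented knots and their canonical framings.

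Now let $S$ be a connected surface with nonempty boundary, immersed in $\mathbb R^2/\mathbb Z^2$. Enlarge it by an open collar. The immersion gives local coordinates $p$ on $S$, and hence complex coordinates $\zeta=p+iq$ on $S\times\mathbb R^2$, with $\Omega=d\zeta_1\wedge d\zeta_2$. Write $S=\{\psi\le0\}$, where $0$ is a regular value of $\psi$, the Hessian of $\psi$ has norm $<1$, and $\psi\to0$ at infinity. (Multiply any defining function by $\sum\epsilon_k\phi_k$, for a compactly supported partition of unity $\phi_k$ and small constants $\epsilon_k>0$.) The Levi form of $|q|^2+\psi(p)$ is $\frac14(2I+\operatorname{Hess}\psi)>0$. Thus the *tube*
$$T(S)=\{|q|^2+\psi(p)\le0\}$$
is a block. As a smooth manifold, it is $S\times D^2$ with corners rounded.

Let $S_0$ be a disk. Let $S_1$ be $\mathbb R^2/\mathbb Z^2$ minus an open disk whose closure misses the two coordinate circles. For $g>1$, let $S_g$ be the boundary sum of $g$ copies of $S_1$, with the immersion extended over the connecting bands. Denote the horizontal and vertical coordinate circles of the $j$th copy by $a_j$ and $b_j$. Choose $\psi$ equal to a constant $-c^2$ near these circles, and write $T_g=T(S_g)$. We place the circles disjointly in $\partial T_g$ as
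$$a_j\times\{(0,c)\}\qquad\text{and}\qquad b_j\times\{(c,0)\},$$
keeping their names. Each has a *surface framing*, given by moving $q$ along the circle $|q|=c$.

**Proposition 1.2.** (a) *The circles $a_j,b_j$ are Legendrian, and their canonical framings are their surface framings.*

(b) *The circle $\partial S_g\times0$ is Legendrian with rotation number $0$. Summing $T_g$ along this circle to a Legendrian knot $K$ attaches $S_g\times D^2$ along $\partial S_g\times D^2$, with framing given by the canonical framing of $K$ plus $2g-1$ right twists.*

*Proof.* For each of these circles, $\tau$ is a vector in the $p$-plane and $i\tau$ is the same vector in the $q$-plane. Hence $d\rho(i\tau)=2q\cdot\tau=0$. For $a_j$ and $b_j$, the vector $i\tau$ is tangent to $|q|=c$, which proves (a).

Along $\partial S_g\times 0$, let $n$ be the outward normal in $S_g$. The function $\Omega(\tau,-n)$ is real, so $r=0$. The field $i\tau$ turns $\chi(S_g)=1-2g$ times in the $q$-plane oriented by $(in,i\tau)$. The boundary orientation of $\partial T_g$ is $(\tau,i\tau,in)$, so the canonical framing has $2g-1$ right twists relative to the product framing. The product framing therefore has $2g-1$ left twists relative to the canonical one. The orientation-reversing gluing turns these into right twists. ∎

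## 2. Plumbing

We now show that sums of blocks have Stein interiors, treating infinitely many summands at once.

**Theorem 2.1.** *Let $W_0,W_1,\dots$ be a finite or infinite sequence of blocks. For each $n\ge1$, choose oriented Legendrian knots $K_n'$ in $\partial W_n$ and $K_n$ in the boundary of an earlier block. Assume that the knots in each block are disjoint and locally finite. Let $M$ be the result of summing along all pairs $K_n,K_n'$.*

(a) *The interior of $M$ has a Stein structure that agrees with the given complex structures outside a preassigned neighborhood of the knots.*

(b) *Given a nowhere zero holomorphic 2-form near each block, the canonical bundle of this structure has a trivialization over each summand that equals the given form away from the knots. Along the $n$th gluing circle, the ratio of the two trivializations has winding number $r(K_n)-r(K_n')$.*

The proof uses the following coordinates.

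**Lemma 2.2.** *Let $K$ be an oriented Legendrian knot in the boundary of a block. After a $C^2$-small change of $\rho$ supported near $K$, and a small isotopy of the framed knot, there are holomorphic coordinates $z=x+iy\in\mathbb C/\mathbb Z$ and $w=u+iv$ near $K=\{y=w=0\}$, with $x$ orienting $K$, in which*
$$\rho=\lambda(y^2-f),\qquad f(z,w)=u-e(x)u^2 .$$
*Here $\lambda$ is a positive constant and $e$ is a positive function.*

*Proof.* Choose an annulus transverse to $\partial W$ with core $K$. It is totally real near $K$, since the complex line spanned by $\tau$ is tangent to $\partial W$. Approximate its parametrization by a real-analytic one and complexify. This gives holomorphic coordinates $(z,w)$ about a nearby circle. A diffeomorphism close to the identity and supported near $K$ carries $(K,i\tau)$ to this circle with the field $\partial_y$. Transport $\rho$ by that diffeomorphism. Then
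$$\rho=-\operatorname{Re}(k_1(x)w)+Q_x(y,w)+O(3),$$
where $k_1$ is nowhere zero, $Q_x$ is a real quadratic form, and $O(3)$ vanishes to third order on $K$. After another small change of $\rho$, the coefficients of $k_1$ and $Q_x$ are real-analytic in $x$, so they extend holomorphically in $z$.

We make four coordinate changes, each preserving this analyticity.

1. Take $k_1(z)w$ as the new $w$, so that the linear term is $-u$. Completing the square gives
$$Q_x=k_2(x)\big(y+\operatorname{Im}(k_3(x)w)\big)^2+Q_x^*(w),$$
where $k_2=2\rho_{z\bar z}|_K>0$.
2. Take $z+k_3(z)w$ as the new $z$. This eliminates $k_3$.
3. Put $\sqrt\lambda=\int_0^1\sqrt{k_2}\,dx$, and take $\int\sqrt{k_2/\lambda}\,dz$ and $w/\lambda$ as the new coordinates. Since $u^2$, $\operatorname{Re}w^2$ and $\operatorname{Im}w^2$ span the real quadratic forms in $w$, we now have
$$\rho/\lambda=y^2-u+e(x)u^2-\operatorname{Re}(k_4(x)w^2)+O(3).$$
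4. Take $w+k_4(z)w^2$ as the new $w$. This eliminates $k_4$.

Finally, remove the $O(3)$ term near $K$ with a cutoff function at scale $t$. This changes $\rho$ by $O(t)$ in $C^2$. We have $e>0$ because $\rho_{w\bar w}=\lambda e/2$ on $K$. ∎

*Proof of Theorem 2.1.* Apply Lemma 2.2 to all the knots, using disjoint, locally finite neighborhoods and perturbations tending to zero. Each $W_n=\{\rho_n\le0\}$ remains a block, and its diffeomorphism type, framed knots and rotation numbers are unchanged. Multiply $\rho_1,\rho_2,\dots$ in turn by positive constants so that $K_n$ and $K_n'$ have the same $\lambda$. For $n\ge1$, compose $\rho_n$ with a smooth convex function that has positive derivative, is the identity near $0$, and is everywhere $>-1/n$. This preserves strict plurisubharmonicity and the normal forms, and gives $\rho_n>-1/n$.

*The neck.* Fix $n$ and consider the pair $K=K_n\subset\partial W$ and $K'=K_n'\subset\partial W'$. Write the normal forms as
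$$\rho=\lambda\big(y^2-f(z,w)\big),\qquad \rho'=\lambda\big(y^2-f'(z,w')\big),$$
with primes marking objects belonging to $W'$. The function
$$G=\lambda\big(y^2-f(z,w)-f'(z,w')\big)$$
of three complex variables has Levi form independent of $y$. Along $w=w'=0$ this form is $\frac\lambda2\operatorname{diag}(1,e,e')$. Hence $G$ is strictly plurisubharmonic for $|w|,|w'|\le s$ when $s$ is small. Choose $\delta$, and then such an $s$, so that both normal forms hold for $|y|\le\delta$ and $|w|,|w'|\le s$, and so that
$$2s<\delta^2,\qquad se,\ se'<\tfrac12,\qquad 2\lambda s<\tfrac1n .$$

Let $\theta:[0,s]\to[0,1]$ be smooth, equal to $1$ on $[0,s/2]$ and to $0$ near $s$. For $0<\varepsilon<s/2$, consider the complex surface
$$P=\{(z,w,w')\in\mathbb C/\mathbb Z\times\mathbb C^2:\ ww'=\varepsilon^2,\ |w|,|w'|\le s\}$$
and the function
$$R=\lambda\big(y^2-\theta(|w'|)\,f(z,w)-\theta(|w|)\,f'(z,w')\big)\tag{2.1}$$
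on it. Where $|w|,|w'|\le s/2$, this is the restriction of $G$. Where $|w|\ge s/2$, we have
$$R=\rho-\lambda\,\theta(|w|)\,f'(z,\varepsilon^2/w),$$
which differs from $\rho$ by $O(\varepsilon^2)$ in $C^2$ and equals $\rho$ near $|w|=s$. The region $|w'|\ge s/2$ is symmetric. Thus $R$ is strictly plurisubharmonic for small $\varepsilon$.

Let $N=\{R\le0\}\subset P$. Since $R\ge\lambda(y^2-2s)$, the set $N$ is compact, and on it we have $|y|<\delta$ and $R>-1/n$. Remove the parts $|w|<s$ and $|w'|<s$ of the two charts from $W$ and $W'$, and insert $N$ in their place. The complex structures and functions agree near the seams.

Doing this for every $n$ produces a complex surface with a strictly plurisubharmonic function $\varphi\le0$. For $t>0$, the set $\{\varphi\le-t\}$ meets only finitely many blocks and necks, each in a compact set. Hence $-\log(-\varphi)$ is a strictly plurisubharmonic exhaustion of $V=\{\varphi<0\}$. By Grauert's theorem [Gr], a complex manifold with such a function is Stein.

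*The diffeomorphism type.* Consider the half $N_+=N\cap\{|w|\ge\varepsilon\}$ of a neck, with coordinates $(z,w)$. Since $u'=\varepsilon^2u/|w|^2$, formula (2.1) becomes
$$R=\lambda(y^2-\mu f),\qquad \mu(x,w)=1+\theta(|w|)\,\frac{\varepsilon^2(1-e'u')}{|w|^2(1-eu)}>0 .$$
Dividing $y$ by $\sqrt\mu$ therefore identifies $N_+$ with $W\cap\{\varepsilon\le|w|\le s\}$, by a map that is the identity near $|w|=s$. The other half is treated in the same way. Thus our operation removes $\{|w|<\varepsilon\}$ from $W$ and $\{|w'|<\varepsilon\}$ from $W'$, and glues the exposed walls.

For fixed $x$, the set $\{y^2\le f,\ |w|\le\varepsilon\}$ is a convex body bounded by two disks, one in $\partial W$ and one in the wall. Both are graphs over the same region of the $(y,v)$-plane. So the removal merely pushes a solid torus neighborhood of $K$ inward, in the $u$-direction, onto the wall. The gluing of the walls fixes $x$, multiplies $y$ by a positive function, and sends $v$ to $-v$. It matches the oriented core circles and their canonical framings $\partial_y$, so it is the gluing that defines the sum. Hence $V$ is diffeomorphic to $\operatorname{int}M$, proving (a).

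*The canonical bundle.* Write the given forms in the two charts as $h\,dz\wedge dw$ and $h'\,dz\wedge dw'$. These expressions trivialize the canonical bundle on the two halves of $N$. On the gluing circle $\{y=0,\ w=w'=\varepsilon\}$ we have $dw'=-dw$, so their ratio is $-h/h'$. Since $h$ vanishes nowhere in its chart, it has the same winding number on this circle as on $K$. There $h=\Omega(\partial_x,\partial_u)$ winds $r(K)$ times. The same holds for $h'$, proving (b). ∎

**Remark.** By Proposition 1.2(b), summing with the ball $T_0$ attaches a 2-handle with one left twist relative to the canonical framing. Thus Eliashberg's result that such handles preserve the existence of a Stein structure on the interior is a special case of Theorem 2.1.

## 3. Casson handles and Stein surfaces

It remains to assemble tubes into the required manifold. We use the standard description of Casson handles ([C], [F, §2], [GS, Chapter 6]). In $D^2\times D^2$, take $g\ge1$ parallel copies of $0\times\partial D^2$ and replace each by an untwisted Whitehead double, with either clasp. The doubles form an unlink in $S^3$. Delete open tubular neighborhoods of the standard disks that they bound in the 4-ball, so that they become dotted circles. The result is a *kinky handle* with attaching region $\partial D^2\times D^2$. Its *tips* are the 0-framed meridians of the doubles.

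Attach a kinky handle to every tip, and repeat indefinitely. After removing all boundary except the first open attaching region, we have a *Casson handle*. Freedman's theorem [F, Theorem 1.1] says that every Casson handle is homeomorphic to $D^2\times\operatorname{int}D^2$ relative to its attaching region.

The next lemma is the well-known passage from Bing doubles to Whitehead doubles.

**Lemma 3.1.** *For $g\ge1$, attach a 2-handle to $T_g=S_g\times D^2$ along each $a_j$, with one left twist relative to the surface framing. The result is a kinky handle with attaching region $\partial S_g\times D^2$. Its tips are the circles $b_j$ with their surface framings.*

*Proof.* Let $I=[-1,1]$, and embed $S_g$ in $D^2\times I$ as the disk $D^2\times0$ with $g$ standard handles side by side. Each $a_j$ bounds a disk below the surface and each $b_j$ bounds one above it. So $D^2\times I$ is $S_g\times I$ with 3-dimensional 2-handles attached along these circles. Their cocores form a trivial tangle of $g$ clasped pairs of arcs $\alpha_j,\beta_j$. The ends of $\alpha_j$ lie on $D^2\times\{-1\}$ and those of $\beta_j$ on $D^2\times\{1\}$.

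Take the product with another copy of $I$. This exhibits $S_g\times D^2$ as $D^2\times D^2$ with neighborhoods of the standard disks $\alpha_j\times I$ and $\beta_j\times I$ deleted. Their boundaries are the doubles of the arcs. They form an unlink consisting of the Bing doubles of $g$ parallel copies of $0\times\partial D^2$. The surface-framed circles $a_j,b_j$ are its 0-framed meridians.

The new 2-handle on $a_j$ cancels the dotted circle $\partial(\alpha_j\times I)$ and puts a full twist in the strands passing through it. This clasps together the two ends of the other Bing component, turning it into a Whitehead double. The double is untwisted, since the remaining dotted circles still form an unlink. The attaching region and the framed meridians $b_j$ are unaffected. ∎

Before proving Theorem 0.1, we spell out the conventions in its statement. Handlebodies are locally finite, with handles attached in order of index. Topological 4-dimensional handlebodies can be smoothed, because their attaching maps are embeddings of 3-manifolds.

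As in [G1], almost-complex structures are transported by homeomorphisms by regarding them as $\mathrm{spin}^c$-structures. The following facts are obstruction theory; see [G2, Proposition 1, Example 2(b) and Remark (a)].

* On an oriented smooth 4-manifold with the homotopy type of a 2-complex, homotopy classes of almost-complex structures correspond bijectively to $\mathrm{spin}^c$-structures, preserving $c_1$.
* $\mathrm{Spin}^c$-structures and their absolute and relative Chern classes are defined from the topological tangent bundle, so they are natural under orientation-preserving homeomorphisms.
* Two $\mathrm{spin}^c$-structures on $X$ that are identified and trivialized over a subcomplex $U$ have a difference class $d\in H^2(X,U;\mathbb Z)$. Their relative Chern classes differ by $2d$, and they are isomorphic if $d=0$.

*Proof of Theorem 0.1.* A Stein surface has an exhausting Morse function with all indices $\le2$ [AF], so it is the interior of a handlebody as required. (For the passage to a locally finite handlebody, see [G4, Proposition A.1].)

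Conversely, let $X=\operatorname{int}H$, where we may assume that $H$ is smooth and connected. The union of its 0- and 1-handles is $F\times D^2$, for an oriented surface $F$ made of disks and bands. Immerse $F$ in $\mathbb R^2/\mathbb Z^2$, first on the disks and then on the bands. This identifies the union with the block $T(F)$, preserving orientation after a reflection of $D^2$ if necessary.

Orient the attaching circles $K_i$ of the 2-handles and make them Legendrian. Add zig-zags until the attaching framing of $K_i$ is its canonical framing plus $2g_i-1$ right twists, for some $g_i\ge1$. Now form sums according to three rules, always using the circle $\partial S_g\times0$ in the new summand:

1. Sum a copy of $T_{g_i}$ to each $K_i$.
2. Sum a copy of $T_0$ to each circle $a_j$ in each new summand.
3. Add one zig-zag to each circle $b_j$ in each new summand, and sum a copy of $T_1$ to it.

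Rules 2 and 3 are repeated indefinitely. The summands form a countable tree, so they can be listed as in Theorem 2.1. The interior $V$ of the sum is therefore Stein.

By Proposition 1.2, rule 1 uses the framings of $H$, rule 2 attaches the 2-handles of Lemma 3.1, and rule 3 uses the surface framings of the $b_j$. By Lemma 3.1, $V$ is obtained from $X$ by replacing each open 2-handle with a Casson handle on the same framed circle. Freedman's theorem gives an orientation-preserving homeomorphism $V\to X$.

Finally, let $J$ be an almost-complex structure on $X$. Let $U\subset\operatorname{int}T(F)$ be a thin closed regular neighborhood of a graph onto which $T(F)$ deformation retracts. All the modifications above can be made away from $U$. The homeomorphism is then the identity near $U$, and $V$ has the complex structure of $T(F)$ there. Since $SO(4)/U(2)=S^2$ is simply connected, we may homotope $J$ to agree with this structure on $U$. Using the coordinates $\zeta$ to trivialize over $U$, we obtain relative Chern classes
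$$c(J),\ c(V)\in H^2(X,U;\mathbb Z)=\prod_i\mathbb Z ,$$
with one factor for each 2-handle of $H$.

The $i$th generator of $H_2(X,U)$ is represented in $V$ by an annulus mapped into $T(F)$, running from $U$ to $K_i$, together with $S_{g_i}\times0$. Indeed, the homeomorphism sends the latter surface into the 2-handle, where it is homologous to the core relative to its boundary. Theorem 2.1(b) and Proposition 1.2(b) now give
$$c(V)_i=\pm r(K_i),$$
with a sign depending only on orientation conventions.

The difference $c(J)_i-c(V)_i$ is an even integer $2d_i$. Add $2|d_i|$ more zig-zags to $K_i$, all with the sign that moves $c(V)_i$ toward $c(J)_i$. Increase $g_i$ by $|d_i|$, so that the attaching framing is unchanged, and run the construction again. The new Stein surface has $c(V)=c(J)$. Since $H^2(X,U;\mathbb Z)$ is torsion-free, the difference class vanishes. Thus the homeomorphism $V\to X$ carries the complex structure of $V$ to the homotopy class of $J$. ∎

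## References

[AEN] D. Álvarez-Gavela, Y. Eliashberg and D. Nadler, *Weinstein manifolds as cotangent buildings*, arXiv:2605.31422.

[AF] A. Andreotti and T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959), 713–717.

[Av] R. Avdek, *Liouville hypersurfaces and connect sum cobordisms*, arXiv:1204.3145.

[C] A. Casson, *Three lectures on new infinite constructions in 4-dimensional manifolds*, in À la recherche de la topologie perdue, Progr. Math. 62, Birkhäuser, 1986.

[CE] K. Cieliebak and Y. Eliashberg, *From Stein to Weinstein and back*, Amer. Math. Soc., 2012.

[E] Y. Eliashberg, *Topological characterization of Stein manifolds of dimension $>2$*, Internat. J. Math. 1 (1990), 29–46.

[Et] J. Etnyre, *Legendrian and transversal knots*, in Handbook of knot theory, Elsevier, 2005.

[F] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

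[FK] F. Forstnerič and J. Kozak, *Strongly pseudoconvex handlebodies*, arXiv:math/0305237.

[FS] F. Forstnerič and M. Slapar, *Stein structures and holomorphic mappings*, arXiv:math/0507212.

[G1] R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998), 619–693.

[G2] R. Gompf, *Spin$^c$-structures and homotopy equivalences*, Geom. Topol. 1 (1997), 41–50.

[G3] R. Gompf, *Stein surfaces as open subsets of $\mathbb C^2$*, arXiv:math/0501509.

[G4] R. Gompf, *Constructing Stein manifolds after Eliashberg*, in New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009; arXiv:0810.4511.

[G5] R. Gompf, *Creating Stein surfaces by topological isotopy*, arXiv:2002.02042.

[GS] R. Gompf and A. Stipsicz, *4-manifolds and Kirby calculus*, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

[Gr] H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958), 460–472.

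[HP] K. Hayden and L. Piccirillo, *The trace embedding lemma and spinelessness*, arXiv:1912.13021.

[LM] P. Lisca and G. Matić, *Tight contact structures and Seiberg–Witten invariants*, Invent. Math. 129 (1997), 509–525.
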